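\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\e}{\mathrm{e}}

\title{Sharp thresholds for rainbow Hamilton cycles in\\ randomly coloured randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add the edges of $\GG(n,p)$ to an $n$-vertex graph of minimum degree at least $dn$, and colour the union uniformly at random with $r$ colours. We determine the sharp threshold for a rainbow Hamilton cycle, for every $r \geq n$, both when $d \in (0,1/2)$ is fixed and when $d = o(1)$. In all cases the unbalanced complete bipartite graph is extremal. For fixed $d$, the threshold is the density at which the larger side of this graph acquires a rainbow linear forest with $(1-2d)n$ edges; this is new even without colours. For $d \to 0$ the threshold is explicit. With exactly $n$ colours and $d \geq 1/n$ it is $(2+o(1))\ln(1/d)/n$, and for $\GG(n,p)$ alone it is $2\ln n/n$. The main intermediate step turns a large family of rainbow linear forests into a spread one by covering a small number of vertices and colours.
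\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n \geq 3$ vertices. The complete bipartite graphs $K_{D,n-D}$ with $D<n/2$ show that no smaller degree does.

Bohman, Frieze and Martin~\cite{BFM} proved that linearly many random edges make up for the deficit: if $d>0$ is fixed and the {\sl seed} $G$ satisfies $\delta(G) \geq dn$, then $G \cup \GG(n,C/n)$ is asymptotically almost surely (a.a.s.) Hamiltonian for some $C=C(d)$. For $d=o(1)$, Ma and Yan~\cite{MY}, improving on~\cite{HMMMP}, showed that $C = (1+o(1))\ln(1/d)$ suffices, and that this is optimal when $dn \to \infty$. Espuny D\'iaz and Razafindravola~\cite{ER} found the sharp threshold for $d = 1/2-o(1)$. They conjectured that, for minimum degree $D$ in general, it coincides with the sharp threshold for a linear forest with $n-2D$ edges in $\GG(n-D,p)$. The case of fixed $d$ is recorded as open in~\cite{MY}.

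For a graph $G$ on $[n]$, let $\mathscr{G}(G,p,r)$ be the graph $G \cup \GG(n,p)$ with its edges coloured independently and uniformly from $[r]$. A subgraph is {\sl rainbow} if its edges have distinct colours. For fixed $d$ and $\delta(G) \geq dn$, Anastos and Frieze~\cite{AF} found a rainbow Hamilton cycle in $\mathscr{G}(G,C/n,r)$ when $r > (120-20\ln d)n$. Aigner-Horev and Hefetz~\cite{AH} reduced the number of colours to $(1+\alpha)n$ for any fixed $\alpha>0$, and asked for the smallest $C$ that works when $\alpha=0$. Katsamaktsis, Letzter and Sgueglia~\cite{KLS} then proved that a sufficiently large constant $C(d)$ suffices for $r=n$. These results locate the threshold only up to a factor depending on $d$. Without a seed, the sharp threshold is $\ln n/n$ when $r=(1+\alpha)n$, by Frieze and Loh~\cite{FL} (see also~\cite{FK}). For $r=n$, the best bound known to us is $p=O(\ln n/n)$, due to Bal and Frieze~\cite{BF} and Ferber~\cite{Ferber}.

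We determine the sharp threshold for every $r \geq n$. First fix $d \in (0,1/2)$ and put $D=\lceil dn\rceil$. A Hamilton cycle in a perturbation of $K_{D,n-D}$ has at least $n-2D$ edges inside the larger side, and these are random edges forming a linear forest. Accordingly, let $f(p)$ be the expected number of edges in a largest rainbow linear forest of $\GG(n-D,p)$, coloured uniformly from $[r]$. Let $p^*=p^*(n,d,r)$ be the least $p$ with $f(p)=n-2D$. Our first result says that no seed needs more random edges than this obstruction dictates.

\begin{theorem}\label{th:dense}
Fix $d \in (0,1/2)$ and $\eps>0$, and let $r=r(n) \geq n$. Then $p^*=\Theta(1/n)$, and the following hold.
\begin{itemize}
\item[(i)] If $p \geq (1+\eps)p^*$ and $\delta(G) \geq dn$, then $\mathscr{G}(G,p,r)$ a.a.s.\ has a rainbow Hamilton cycle.
\item[(ii)] If $p \leq (1-\eps)p^*$, then $\mathscr{G}(K_{D,n-D},p,r)$ a.a.s.\ has no rainbow Hamilton cycle.
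\end{itemize}
\end{theorem}

For $r=n^5$ all edges a.a.s.\ receive different colours, so Theorem~\ref{th:dense} proves the conjecture of~\cite{ER} for every fixed $d$. For seeds of sublinear minimum degree, the empty seed included, we obtain a formula.

\begin{theorem}\label{th:sparse}
Fix $\eps>0$, let $0 \leq D=D(n)=o(n)$ and $r=r(n) \geq n$ be integers, and set
$$
c^*=\max\left\{\ln\frac{n}{D+1},\; 2\ln\frac{n}{D+r-n+1}\right\}.
$$
\begin{itemize}
\item[(i)] If $p \geq (1+\eps)c^*/n$ and $\delta(G) \geq D$, then $\mathscr{G}(G,p,r)$ a.a.s.\ has a rainbow Hamilton cycle.
\item[(ii)] If $p \leq (1-\eps)c^*/n$, then $\mathscr{G}(K_{D,n-D},p,r)$ a.a.s.\ has no rainbow Hamilton cycle.
\end{itemize}
\end{theorem}

The two terms in $c^*$ come from the vertices and from the colours that the random edges miss. Taking $D=0$ and $r=n$ shows that $2\ln n/n$ is the sharp threshold for a rainbow Hamilton cycle in $\GG(n,p)$ with exactly $n$ colours. Taking $r=n^5$ recovers the theorem of Ma and Yan. Together, the two theorems give the asymptotics of the optimal constant in the theorems of~\cite{AH,KLS}.

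\begin{corollary}\label{cor:constant}
For every $\eps>0$ there is a $d_0>0$ such that, if $d \in (0,d_0)$ is fixed, $r=(1+\alpha)n$ with $\alpha=\alpha(n) \geq 0$, and $n$ is sufficiently large, then
$$
np^*=(1\pm\eps)\max\left\{\ln\frac1d,\;2\ln\frac{1}{d+\alpha}\right\}.
$$
\end{corollary}

Thus, for small $d$, using exactly $n$ colours doubles the required number of random edges, and a surplus of $\sqrt{d}\,n$ colours removes the difference.

\begin{remark}
We do not know whether $np^*$ converges for fixed $d$ and $r/n$. Our theorems do not cover $d=1/2-o(1)$, and they are not hitting time results.
\end{remark}

\section{Rainbow linear forests in sparse random graphs}

Throughout, $V=[n]$ and $n$ is large. Linear forests are spanning, and a single vertex counts as a path. In an {\sl oriented} forest every path has a first and a last vertex. We write $a \ll b$ when $a$ is sufficiently small in terms of $b$, and we omit rounding where it is harmless.

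\subsection{Layers}

A {\sl coloured edge} is a pair $(e,j)$, where $e \in \binom V2$ and $j$ is a colour. A set of coloured edges may give several colours to the same pair. It contains a rainbow graph $H$ if distinct colours can be selected in it for the edges of $H$. The following lemma is an instance of McDiarmid's coupling~\cite{McD}, which was applied to rainbow problems in~\cite{FK,KLS}.

\begin{lemma}\label{lem:coupling}
Let $\Gamma$ and $\Gamma'$ be random sets of coloured edges, in each of which different pairs receive their sets of colours independently. Suppose that $\Gamma'$ gives every pair at most one colour, and that $\PP((e,j) \in \Gamma) \leq \PP((e,j) \in \Gamma')$ for all $e$ and $j$. Then, for any family of graphs, $\Gamma'$ is at least as likely as $\Gamma$ to contain a rainbow member of the family.
\end{lemma}

\begin{proof}
Pass from $\Gamma$ to $\Gamma'$ one pair $e$ at a time, conditioning on all other pairs. Unless a rainbow member is already present, there is a set $J$ such that one appears precisely when $e$ gets a colour from $J$. This has probability at most $\sum_{j \in J}\PP((e,j) \in \Gamma)$ before the change, and exactly $\sum_{j \in J}\PP((e,j) \in \Gamma')$ after it.
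\end{proof}

Let $\phi_j$ be the probability with which colour $j$ is assigned; unless stated otherwise, $\phi_j=1/r$. A {\sl layer of intensity $\rho$} on a graph $H$ contains each $(e,j)$ with $e \in E(H)$ independently with probability $\rho\phi_j$. Suppose that $p \leq 1/2$. By Lemma~\ref{lem:coupling}, we may look for a rainbow Hamilton cycle in a union of independent layers, of total intensity $p$ on $K_n$ and $1/2$ on the seed. We may also use the coloured $\GG(n,p)$ itself in place of the layers on $K_n$.

The next lemma allows rainbow linear forests to be extended greedily.

\begin{lemma}\label{lem:colours}
Fix $\xi>0$, and let $H$ be a graph on $V$ and $r \geq n$. Let $\Gamma$ contain each element of $E(H) \times [r]$ independently with probability at least $\rho/r$. Then a.a.s., for all disjoint $A,B \subseteq V$ with $\rho\, e_H(A,B) \geq 4n/\xi$, more than $(1-\xi)n$ colours appear in $\Gamma$ between $A$ and $B$.
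\end{lemma}

\begin{proof}
Take $n$ disjoint groups of $\lfloor r/n\rfloor \geq r/(2n)$ colours. Given $A$ and $B$, the groups are absent independently, each with probability at most $\e^{-2/\xi}$. So at least $\xi n$ groups are absent with probability at most $2^n\e^{-2n}$. There are at most $3^n$ pairs $(A,B)$, and $6<\e^2$.
\end{proof}

\subsection{Spread measures}

A measure $\nu$ on the subsets of a finite set is {\sl $q$-spread} if $\nu(\{M : T \subseteq M\}) \leq q^{|T|}$ for every $T$. Part~(b) below is the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which builds on~\cite{ALWZ}. We also need the truncated form~(a), so we include a proof. It uses the minimal fragments of Park and Pham~\cite{PP}.

\begin{lemma}\label{lem:spread}
Let $\mathcal M$ be a family of sets of size at most $\ell$ which supports a $q$-spread probability measure. Let $W$ contain each element of the ground set independently with probability at least $\rho$.
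\begin{itemize}
\item[(a)] If $1 \leq m \leq \ell$ and $\rho \geq 200q\ln(2\ell/m)$, then with probability at least $1-2\cdot4^{-m}$ some $M \in \mathcal M$ satisfies $|M \setminus W| \leq m$.
\item[(b)] If $\rho \geq 200q\ln\ell$, then $W$ contains a member of $\mathcal M$ with probability tending to $1$ as $\ell \to \infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We first describe one round. Let $\nu$ be a $q$-spread measure on sets of size at most $h$, and let $W'$ be a binomial random set of density $\lambda q<1$. For $M$ in the support of $\nu$, let $M^*$ be a smallest set of the form $M' \setminus W'$, where $M' \subseteq M \cup W'$ is in the support. Note that $M^* \subseteq M$. For every set $Z$ containing a member of the support, fix one such member $\chi(Z)$. If $Z=W' \cup M^*$, then $\chi(Z) \setminus W' \subseteq M^*$, and so $M^* \subseteq \chi(Z)$ by minimality. Therefore
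\begin{equation}\label{eq:fragment}
\mathbb E\,\nu(\{M : |M^*|=i\}) \leq \sum_Z \sum_{T \subseteq \chi(Z),\,|T|=i}\PP(W'=Z \setminus T)\,q^i \leq \binom{\lfloor h\rfloor}{i}\lambda^{-i}.
\end{equation}
Take $\lambda=64$, push $\nu$ forward by $M \mapsto M^*$, and discard the sets of size greater than $h/2$. The new measure is $q$-spread, and the expected discarded mass is at most $2^h64^{-h/2}=4^{-h}$.

Perform independent rounds with $h=\ell,\ell/2,\dots$ for as long as $h>m$. There are at most $\log_2(2\ell/m)$ rounds, so the union of their random sets can be coupled inside $W$. The expected total mass discarded is at most $2\cdot4^{-m}$. Every surviving set is the uncovered part of a member of $\mathcal M$, so (a) follows from Markov's inequality. For (b), take $m=\sqrt{\ln\ell}$ and add a last round with $\lambda=\ln\ell$, in which all non-empty sets are discarded. By~\eqref{eq:fragment}, this round loses expected mass at most $(1+1/\lambda)^m-1=o(1)$.
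\end{proof}

\subsection{Pinning}

Applied to all rainbow Hamilton cycles, Lemma~\ref{lem:spread} loses a constant factor in $p$. We shall apply it instead to the completions of forests with $\kappa n$ paths, where it costs only an $O(\kappa)$ fraction of the random edges. This requires a random forest whose path ends and unused colours are spread, and the purpose of this subsection is to produce one. Passing to denser links until a family becomes spread is an idea from~\cite{ALWZ,KZ}. What we add is that the elements defining these links can be covered one at a time, by almost any edge. Earlier sharp thresholds for related hypergraph problems~\cite{Kahn,FP,LL} rest on Kahn's counting method, which we do not use.

Let $\C$ be a set of $n$ colours, and let $V^+$ and $V^-$ be two copies of $V$. The sets $V^+$, $V^-$ and $\C$ are the {\sl parts}, and their members are {\sl elements}. A {\sl $k$-family} $\F$ is a collection of sets $U$, each having $k$ elements in every part. Each $U$ comes with an oriented rainbow linear forest $F_U$ whose last vertices form $U \cap V^+$, whose first vertices form $U \cap V^-$, and which has no colour from $U \cap \C$.

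A {\sl triple} $\tau=(u,v,j) \in V^+ \times V^- \times \C$ represents the edge from $u$ to $v$ with colour $j$. It is {\sl admissible} for $U$ if $\tau \subseteq U$ and $u,v$ lie on different paths of $F_U$. The collection
$$
\F^\tau=\{U \setminus \tau : U \in \F \text{ and } \tau \text{ is admissible for } U\}
$$
is a $(k-1)$-family, with forests $F_U+\tau$. This remains true if the new edge is given, in place of $j$, a colour outside $\C$ that appears on none of the forests.

Let $S$ have at most $k$ elements in each part. From each part $P$, draw $k-|S \cap P|$ elements independently and uniformly. Let $w_S(\F)$ be the probability that these draws together with $S$ form a member of $\F$ (in particular, that nothing is repeated). Write $w(\F)=w_\emptyset(\F)$.

For the rest of this section, fix constants $0<\kappa \ll \eta \ll 1$ and put $k_0=\lfloor\kappa n\rfloor$.

\begin{lemma}\label{lem:start}
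Let $\Gamma$ contain each coloured edge with colour in $\C$ independently with probability $\omega(n^{-2})$. Then a.a.s.\ there is a $k_0$-family $\F_0$ whose forests lie in $\Gamma$ and which satisfies $w(\F_0) \geq \e^{-\eta^2k_0/2}$.
\end{lemma}

\begin{proof}
Let $\xi \ll \kappa$ and $k_1=\lceil\xi n\rceil$. By Lemma~\ref{lem:colours}, a.a.s.\ fewer than $\xi n$ colours of $\C$ are absent between any two disjoint sets of $\lfloor k_1/2\rfloor$ vertices.

Let $U'$ be any set with $k_0-k_1$ elements in each part. Starting from the edgeless forest, add triples of $\Gamma$ disjoint from $U'$, as follows. While there are more than $k_0$ paths, there are more than $k_1$ last vertices, more than $k_1$ first vertices and more than $k_1$ unused colours outside $U'$. Choose $\lfloor k_1/2\rfloor$ of these last vertices, and equally many of these first vertices on other paths. Some edge between the two sets has one of these unused colours, and we add it. We end with a forest $F_U$ for some $U \supseteq U'$ with $k_0$ elements in each part.

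Let $\F_0$ consist of the sets $U$ so obtained. If the first $k_0-k_1$ draws in every part are distinct, then they form a set $U'$, and it suffices that the other draws form the corresponding set $U \setminus U'$. Hence
$$
w(\F_0) \geq (1-\kappa)^{3k_0}\left(\frac{k_1!}{n^{k_1}}\right)^3 \geq \exp\left(-6\kappa k_0-3k_1\ln\frac{\e n}{k_1}\right) \geq \e^{-\eta^2k_0/2}. \qedhere
$$
\end{proof}

Given $\F$, $S$ and $x \in S$, call a triple $\tau$ {\sl good} if $\tau \cap S=\{x\}$ and $w_{S \setminus \{x\}}(\F^\tau) \geq w_S(\F)/2$.

\begin{lemma}\label{lem:good}
Let $\F$ be a $k$-family with $k \geq 4/\eta$. If $x \in S$, $|S| \leq k/2$ and $w_S(\F) \geq \e^{-\eta^2k}$, then all but at most $3\eta n^2$ of the $n^2$ triples containing $x$ are good.
\end{lemma}

\begin{proof}
Condition the draws defining $w_S(\F)$ on producing a member $U$ of $\F$. The relative entropy of this conditional law with respect to the uniform law is $\ln(1/w_S(\F)) \leq \eta^2k$. For $1 \leq i \leq \lceil k/2\rceil$, let $y_i$ and $z_i$ be the $i$th draws from the two parts not containing $x$. The pairs $(y_i,z_i)$ have a common law $\nu$. Relative entropy with respect to a product measure is superadditive, so that of $\nu$ is at most $2\eta^2$. By Pinsker's inequality, $\nu$ is within total variation distance $\eta$ of the uniform law.

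Given $U$, the elements $y_1$ and $z_1$ are independent, and each is uniform on at least $k/2$ values. So $\{x,y_1,z_1\}$ is inadmissible for $U$ with probability at most $2/k$. Let $\nu'(y,z)$ be the probability that $(y_1,z_1)=(y,z)$ and that this triple is admissible. Then $\nu'(y,z)=0$ if $y$ or $z$ is in $S$, and otherwise the definitions give
$$
w_{S \setminus \{x\}}(\F^{\{x,y,z\}})=n^2\,\nu'(y,z)\,w_S(\F).
$$
Thus, if the triples that are not good correspond to a set $B$ of $\beta n^2$ pairs, then $\nu'(B) \leq \beta/2$. Hence $\beta-\eta \leq \nu(B) \leq \beta/2+2/k$, which gives $\beta \leq 3\eta$.
\end{proof}

\medskip
\noindent
{\bf Pinning algorithm.} The input is a family $\F_0$ as in Lemma~\ref{lem:start}. The algorithm maintains a $k$-family $\F$ and a set $S$ of elements; initially $\F=\F_0$ and $S=\emptyset$. In a round with $S=\emptyset$, it looks for a non-empty set $T$ with $w_T(\F) \geq 4^{|T|}w(\F)$. If there is one, it {\sl pins} the elements of $T$ by setting $S=T$, and otherwise it stops. In a round with $S \neq \emptyset$, it picks $x \in S$ and issues a {\sl request} at $x$. The request is {\sl served} by supplying a good triple $\tau$. Then $\F$ is replaced by $\F^\tau$, and $x$ is removed from $S$.

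However the requests are served, the following properties hold.
\begin{itemize}
\item[(P1)] There are at most $\eta^2k_0$ requests, and no two are at the same element.
\item[(P2)] At a request at $x$, all but at most $3\eta n^2$ triples containing $x$ are good.
\end{itemize}
Indeed, pinning an element gains a factor of $4$ in $w_S(\F)$, and serving it loses a factor of at most $2$. So, once $N$ elements have been pinned, $1 \geq w_S(\F) \geq 2^Nw(\F_0)$, and therefore $N \leq \eta^2k_0$. It follows that $k \geq k_0/2$, $|S| \leq k/2$ and $w_S(\F) \geq \e^{-\eta^2k}$ throughout, and Lemma~\ref{lem:good} gives (P2). An element that has been served lies in no member of $\F$, so it is never pinned again.

\begin{proposition}\label{prop:pinning}
Suppose that all requests are served, and let $\F$ be the final family. Then there is a $(2000\kappa/n^2)$-spread probability measure on sets of at most $k_0$ coloured edges, such that each set in its support completes some $F_U$, $U \in \F$, to a rainbow Hamilton cycle.
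\end{proposition}

\begin{proof}
Choose $U \in \F$ uniformly, and write $(k)_i=k(k-1)\cdots(k-i+1)$. As the algorithm has stopped, every set $T$ with at most $k$ elements in each part satisfies
$$
\PP(T \subseteq U)=\frac{w_T(\F)}{w(\F)}\prod_P\frac{(k)_{|T \cap P|}}{n^{|T \cap P|}} \leq \left(\frac{4k}{n}\right)^{|T|}.
$$
Join the paths of $F_U$ in a uniformly random cyclic order, and colour the $k$ new edges by a uniformly random bijection to $U \cap \C$.

Consider $i$ disjoint triples inside $U$. Their arcs all appear with probability at most $(i+1)/(k)_i \leq (2\e/k)^i$. They then receive the prescribed colours with probability $1/(k)_i \leq (\e/k)^i$. Since $i$ coloured edges have $2^i$ orientations, they all appear with probability at most
$$
2^i\left(\frac{4k}{n}\right)^{3i}\left(\frac{2\e^2}{k^2}\right)^i \leq \left(\frac{2000\kappa}{n^2}\right)^i. \qedhere
$$
\end{proof}

\section{Rainbow Hamilton cycles in the perturbed model}

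Both theorems use the following two tools, which turn a rainbow forest with few paths into a rainbow Hamilton cycle without any surplus of colours.

\medskip
\noindent
{\bf Absorbers.} A {\sl cherry} is a path $xyx'$. As in~\cite{AH}, we use cherries placed in prescribed neighbourhoods of the seed $G$. Call $xyx'$ {\sl $(u,v)$-absorbing} if $x,x' \in N_G(u)$ and $y \in N_G(v)$. A forest is {\sl $b$-absorbing} if it contains a collection of vertex-disjoint cherries of which, for every $u,v \in V$, at least $b$ are $(u,v)$-absorbing. The colours will be dealt with by a spread measure, in the spirit of~\cite{BFMarbach}.

\begin{lemma}\label{lem:absorb}
Let $r \geq n$ and $b \geq n^{3/4}$. Let $F$ be a $b$-absorbing rainbow linear forest with at most $b/6$ paths and with colours in $[r]$. If $\Gamma$ contains each element of $E(G) \times [r]$ independently with probability at least $1/(12r)$, then a.a.s.\ $F \cup \Gamma$ contains a rainbow Hamilton cycle.
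\end{lemma}

\begin{proof}
Delete edges until $F$ has exactly $m=\lfloor b/6\rfloor$ paths, and discard the at most $2m$ cherries that contain an end of a path. Join the paths into a Hamilton cycle of $K_n$ by $m$ auxiliary {\sl links}.

We remove the links one by one. For a link $uv$, orient the current cycle so that $v$ follows $u$. Choose uniformly a $(u,v)$-absorbing cherry not chosen before; there are at least $b-3m \geq b/2$ of them. Label it $xyx'$ so that $y$ follows $x$. Replacing $uv$ and $xy$ by $ux,vy \in E(G)$ gives another Hamilton cycle. At the end, the cycle consists of $n-2m$ edges of $F$ and $2m$ new edges of $G$. Colour the new edges by a uniformly random injection into the $r-n+2m \geq 2mr/n$ colours not seen on its other edges.

Each new edge joins an end of a link to a cherry, and each cherry meets at most two new edges. So for $i$ given edges to be new, at least $i/2$ given cherries must each be chosen for one of at most two given links. This has probability at most $(4/b)^{i/2}$. The edges then get prescribed colours with probability at most $(\e n/(2mr))^i$. Hence the random set of new coloured edges is $q$-spread with
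$$
q=\frac{\e n}{mr\sqrt b}=O\big(n^{-1/8}/r\big),
$$
and Lemma~\ref{lem:spread}(b) completes the proof.
\end{proof}

\medskip
\noindent
{\bf Randomness shift.} The law of a coloured random graph is invariant under permutations of its vertices. So a structure found in it may be taken to be placed uniformly at random, or else the seed may be relabelled at random. This device comes from~\cite{KKS}, and was combined with cherries in~\cite{AH}.

\begin{lemma}\label{lem:shift}
Fix $\gamma>0$, let $\beta \geq n^{-1/50}$, and let $Y \subseteq V$ satisfy $|N_G(u) \cap Y| \geq \beta n$ for every $u \in V$. If a forest has $\gamma n$ vertex-disjoint cherries inside $Y$, then its image under a uniformly random permutation of $Y$ is a.a.s.\ $(\gamma\beta^3n/2)$-absorbing.
\end{lemma}

\begin{proof}
Fix $u$ and $v$. The expected number of $(u,v)$-absorbing cherries is at least $(1-o(1))\gamma\beta^3n$, and a transposition changes this number by at most $2$. By Azuma's inequality for random permutations, it falls below $\gamma\beta^3n/2$ with probability $\e^{-\Omega(\beta^6n)}=o(n^{-2})$.
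\end{proof}

Having a rainbow Hamilton cycle is monotone in $p$, as one sees by colouring all pairs in advance. We may therefore assume below that $\eps \leq 1/2$ and that the bounds on $p$ hold with equality.

\subsection{Sparse seeds}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Write $c=pn$ and $\Lambda=\ln(n/(D+1))$. Then $\Lambda \to \infty$ and $\Lambda \leq c^* \leq 2\Lambda$.

We begin with (ii). Suppose first that $c^*=\Lambda$; here the obstruction is the one used in~\cite{HMMMP,MY}. The expected number of vertices in the larger side that are isolated in $\GG(n,p)$ is $(1-o(1))(D+1)\e^{\eps\Lambda}$. By Chebyshev's inequality there are a.a.s.\ more than $D$ of them. Each needs two cycle edges to the smaller side, which can take only $2D$ in total.

Suppose now that $c^*$ equals its second term. The expected number of colours absent from $\GG(n,p)$ is
$$
r(1-p/r)^{\binom n2} \geq (1-o(1))\,n\e^{-c/2}=(1-o(1))(D+r-n+1)\e^{\eps c^*/2}.
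$$
The absences are pairwise negatively correlated, so a.a.s.\ more than $r-n+2D$ colours are absent. But a rainbow Hamilton cycle needs $n-2D$ colours on random edges. This proves (ii).

\medskip

For (i), choose $\kappa \ll \eta \ll \eps$ and put $L=\lceil1/\eta\rceil$. Merge the colours into $r'=\min\{r,\lfloor(1+\eta)n\rfloor\}$ classes of sizes as equal as possible, and regard the classes as the colours from now on. A cycle that is rainbow after merging was rainbow before. The colour probabilities now satisfy
$$
\frac1{3n} \leq \frac{1}{2r'} \leq \phi_j \leq \frac2n .
$$
Let $\C$ consist of $n$ of the colours, and call the other $s=r'-n$ colours {\sl spare}.

On $K_n$, take layers $R_0$ and $R_*$ of intensity $\eta p$ each, and layers $R_1,\dots,R_L$ of intensity $(1-2\eta)p/L$ each. Replace the seed by $\pi(G)$, where $\pi$ is a uniformly random permutation of $V$; this does not change the probability of success. Layers $G_1,G_2,G_3$ of intensity $1/6$ each are generated on $G$, independently of $\pi$, and then moved by $\pi$. A vertex $a$ of $G$ is {\sl revealed} once $\pi(a)$ has been exposed.

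Apply Lemma~\ref{lem:start} to $R_0$, and run the pinning algorithm on the resulting family.

\begin{claim}\label{cl:serve}
A.a.s.\ all requests can be served from $R_1,\dots,R_L,G_1,G_2$, with at most $z=D/\Lambda^2$ vertices being revealed.
\end{claim}

\begin{proof}
We first try the random edges. At a request at $x$, call a good triple {\sl fresh} if neither of its other two elements is a vertex (in either copy) or a colour at which an earlier request was made. By (P1) and (P2), all but at most $4\eta n^2$ triples containing $x$ are fresh. To {\sl test} a layer means to expose in it the coloured edges of all fresh triples. The test succeeds if one of them is present.

For a request at a copy of a vertex $v$, test one at a time those of $R_1,\dots,R_L$ that have not yet been tested for $v$, until a test succeeds. For a request at a colour, test all $L$ layers. By freshness, no coloured edge is exposed twice in the same layer. If no test succeeds, we say that the request {\sl overflows}.

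At a vertex, the sum of $\phi_j$ over the fresh triples is at least $(1-2\eta)n-4\eta n^2\cdot 2/n=(1-10\eta)n$. So each test fails with conditional probability at most $\e^{-(1-12\eta)c/L}$. There are at most two requests at $v$. If one of them overflows, then all $L$ layers were tested for $v$ and at most one test succeeded, which has probability at most $L\e^{-(1-13\eta)c}$. Since $c \geq (1+\eps)\Lambda$, the expected number of overflows at vertices is at most
\begin{equation}\label{eq:vertices}
2nL\e^{-(1-13\eta)c} \leq (D+1)\e^{-\eps\Lambda/4}.
\end{equation}

At a colour $j$, the fresh triples involve at least $(1-4\eta)n^2/2$ pairs. So the request overflows with conditional probability at most $\exp(-(1-6\eta)cn\phi_j/2)$. If $r'=r$, then $n\phi_j \geq 1-\eta$, and
$$
(1-6\eta)cn\phi_j/2 \geq (1+\eps/2)c^*/2 \geq \ln\frac{n}{D+s+1}+\frac{\eps\Lambda}{4}.
$$
If $r'<r$, then $s=\lfloor\eta n\rfloor$ and the overflow probability is at most $\e^{-\Lambda/7}$. In both cases the expected number of overflows at colours is at most
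\begin{equation}\label{eq:colours}
(D+s+1)\e^{-\eps\Lambda/4}.
\end{equation}
These estimates hold however the overflows are dealt with, and also if the procedure is abandoned at some point.

If $s>D$, we serve an overflow at a colour $j$ with spare colours. Take a spare colour not tried before, and look in $R_1 \cup \dots \cup R_L$ for an edge $uv$ of that colour such that $(u,v,j)$ is good. Repeat until one is found. By the computation above, each attempt succeeds with conditional probability at least $1/2$. By~\eqref{eq:colours}, the expected number of attempts is $o(s)$, so a.a.s.\ the spare colours do not run out.

By~\eqref{eq:vertices} and~\eqref{eq:colours}, the expected number of all other overflows is at most $3(D+1)\e^{-\eps\Lambda/4}$. If $D \leq n^{\eps/10}$, this is $o(1)$ and we are done. So assume that $D>n^{\eps/10}$. We serve these overflows from the seed, and abandon the procedure if more than $z$ vertices become revealed.

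Expose $G_2$ on $G$. For any set $Z$ of at most $z$ vertices, $G-Z$ has at least $nD/3$ edges. A given colour appears on none of them with probability at most $\e^{-D/54}$, and there are only $\e^{o(D)}$ choices for $Z$ and the colour. So we may assume that every colour appears in $G_2-Z$ for every such $Z$. An {\sl attempt} now consists of the following.
\begin{itemize}
\item At a colour $j$, take an edge of colour $j$ in $G_2$ with both ends unrevealed, and reveal them. Their images form a uniformly random pair among the vertices not yet known to be images. By (P2), they form a good triple with $j$ with probability at least $1/2$.
\item At a copy of a vertex $v$, expose $a=\pi^{-1}(v)$, reveal a hitherto unrevealed neighbour $a'$ of $a$ in $G$, and expose the colours of $aa'$ in $G_1$. This edge was not exposed in $G_1$ before. By (P2), all but $6\eta n$ vertices form a good triple with $v$ for at least $n/2$ colours. So the attempt yields a good triple with probability at least $\frac12(1-\e^{-1/36})>1/100$.
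\end{itemize}
We repeat attempts until the request is served. Each attempt reveals at most two vertices, so the expected number of revealed vertices is at most $600(D+1)\e^{-\eps\Lambda/4}=o(z)$. The claim follows from Markov's inequality.
\end{proof}

Consider the $(2000\kappa/n^2)$-spread measure given by Proposition~\ref{prop:pinning}. The layer $R_*$ is still unexposed, and it contains each coloured edge with probability at least $\eta\Lambda/(3n^2)$. Put $d=D/n$. If $d<n^{-1/100}$, then $\ln k_0 \leq 101\Lambda$. Since $\kappa \ll \eta$, Lemma~\ref{lem:spread}(b) a.a.s.\ gives a rainbow Hamilton cycle.

Suppose that $d \geq n^{-1/100}$, and put $m=d^4n$. Then $\ln(2k_0/m) \leq 5\Lambda$, so Lemma~\ref{lem:spread}(a) a.a.s.\ gives a rainbow linear forest $F$ with at most $m$ paths. It contains at least $(n-2m)/3$ vertex-disjoint cherries. Hence $\pi^{-1}(F)$ has $n/4$ of them inside the set $Y$ of unrevealed vertices. Given everything exposed so far, $\pi$ restricted to $Y$ is a uniformly random bijection onto its image. Moreover, every vertex has at least $D-z \geq dn/2$ neighbours in $Y$. By Lemma~\ref{lem:shift}, $\pi^{-1}(F)$ is a.a.s.\ $(d^3n/64)$-absorbing. As $m=o(d^3n)$, Lemma~\ref{lem:absorb}, applied with $G_3$ and $r'$ colours, completes the proof.
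\end{proof}

\subsection{Dense seeds}

In a perturbation of $K_{D,n-D}$, the random forest lives on the larger side and the seed joins its paths. For a general seed, the following lemma will tell us where to put the forest.

\begin{lemma}\label{lem:weights}
Let $0<\delta<1/2$ and $\lambda=\delta/(1-\delta)$, and let $Q$ be a graph on $[t]$ with minimum degree at least $\delta t$. Then the edges of $Q$ can be given non-negative weights so that the weighted degrees $s_i$ lie in $[\lambda,1]$ and have average $2\delta$.
\end{lemma}

\begin{proof}
Among the weightings with $\sum_i s_i=2\delta t$, take one that minimises $\sum_i\operatorname{dist}(s_i,[\lambda,1])^2$. Let $g_i$ be the derivative of the $i$th summand with respect to $s_i$. It is a non-decreasing function of $s_i$, negative for $s_i<\lambda$, zero on $[\lambda,1]$, and positive for $s_i>1$. Weight can be moved between edges, so every edge $ij$ of positive weight minimises $g_i+g_j$ over $E(Q)$. If all $g_i$ are equal, then they vanish, since $2\delta \in [\lambda,1]$, and we are done.

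Otherwise, let $I$ and $J$ be the disjoint sets on which $g$ attains its minimum $g^-$ and its maximum $g^+$. A vertex of largest weighted degree lies in $J$ and on an edge of positive weight. Hence $g_i+g_j \geq g^-+g^+$ for every edge $ij$. So all neighbours of $I$ lie in $J$, which gives $|J| \geq \delta t$ and shows that the minimum of $g_i+g_j$ equals $g^-+g^+$. Every edge of positive weight meeting $J$ therefore has its other end in $I$, and $\sum_{i \in I}s_i=\sum_{i \in J}s_i$.

If $g^+>0$, then $\sum_i s_i \geq 2\sum_{i \in J}s_i>2\delta t$. If $g^+ \leq 0$, then $s_i<\lambda$ outside $J$, and $\sum_i s_i \leq 2\sum_{i \notin J}s_i<2\lambda(1-\delta)t=2\delta t$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Let $Z(p)$ be the number of edges in a largest rainbow linear forest of the coloured $\GG(n-D,p)$, so that $f(p)=\mathbb EZ(p)$. Deleting an edge lowers $Z(p)$ by at most one, and at most $n$ edges have this effect. By the Efron--Stein inequality, $\operatorname{Var}Z(p) \leq n$. So a.a.s.\ $Z(p)=f(p)+o(n)$.

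The function $f$ is continuous and non-decreasing, and $f(p) \leq pn^2/2$. Let $\xi=d/4$, let $K$ be a large constant, and take a layer of intensity $K/n$ on $n-D$ vertices. While a rainbow forest in it has more than $2\xi n$ paths, choose $\xi n$ last vertices and $\xi n$ first vertices of other paths. By Lemma~\ref{lem:colours}, a.a.s.\ an edge of an unused colour always joins the two sets. By Lemma~\ref{lem:coupling}, $f(K/n) \geq n-D-2\xi n-o(n)>n-2D$. Thus $p^*$ exists and $p^*=\Theta(1/n)$.

\begin{claim}\label{cl:sprinkle}
There is a $\gamma=\gamma(d,\eps)>0$ such that $f((1-\eps)p^*) \leq n-2D-\gamma n$, and such that the coloured $\GG(n-D,(1+\eps)p^*)$ a.a.s.\ has a rainbow linear forest which has at least $n-2D+\gamma n$ edges and contains $\gamma n$ vertex-disjoint cherries.
\end{claim}

\begin{proof}
Expose the graph at a density $p=O(1/n)$, and choose a set $A$ of $\Omega(n)$ vertices and a set $J$ of $\Omega(r)$ colours. Now raise the density by $\eps p^*/2$. Count the new edges inside $A$ that have a colour from $J$ and share no vertex and no colour with another new edge. This count has expectation $\Omega(n)$. Changing one pair alters it by $O(1)$, so its variance is $O(n)$. Hence a.a.s.\ the new edges contain a rainbow matching of size $\Omega(n)$ inside $A$ with colours in $J$. In the same way, they a.a.s.\ contain $\Omega(n)$ vertex-disjoint cherries whose union is rainbow.

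If $p \leq p^*$, then a.a.s.\ a largest rainbow linear forest has at least $D-o(n)$ paths and avoids at least $r-n+D \geq dr$ colours. Let $A$ contain one end of each path, and let $J$ be the set of avoided colours. The matching can be added to the forest, so $f(p+\eps p^*/2) \geq f(p)+10\gamma n$ for a small enough $\gamma$. Taking $p=(1-\eps)p^*$ gives the first assertion.

Taking $p=p^*$ shows that a.a.s.\ $Z((1+\eps/2)p^*) \geq n-2D+9\gamma n$. Raise the density once more to obtain $\gamma n$ vertex-disjoint cherries with rainbow union. Insert them into the forest, after deleting the at most $8\gamma n$ edges that share a vertex or a colour with them.
\end{proof}

By Claim~\ref{cl:sprinkle}, a.a.s.\ $Z((1-\eps)p^*)<n-2D$, which proves (ii).

\medskip

For (i), we may assume that $\gamma \ll d,1-2d$. Choose $\zeta \ll \theta \ll \gamma$ and put $\delta=d-2\theta$. We use the coloured $\GG(n,p)$ and two layers $G_1,G_2$ of intensity $1/4$ on $G$. The degree form of Szemer\'edi's regularity lemma (see~\cite{KS}) gives a partition $V_0,V_1,\dots,V_t$ of $V$ with the following properties. We have $t \leq t_0(\zeta)$, $|V_0| \leq \zeta n$ and $|V_1|=\dots=|V_t|=n_1$. Moreover, the graph $Q$ on $[t]$, in which $ij$ is an edge when $(V_i,V_j)$ is $\zeta$-regular of density at least $\theta$, has minimum degree at least $\delta t$.

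Apply Lemma~\ref{lem:weights} to $Q$ and multiply all weights by $1-\theta$. We obtain weights $x_{ij}$ whose weighted degrees $s_i$ lie in $[(1-\theta)\lambda,1-\theta]$ and have average $\sigma=2\delta(1-\theta)$. Set
$$
\mu=\frac{\sigma-d}{1-d} \qquad\text{and}\qquad y_i=\frac{1-s_i}{1-\mu}.
$$
Since $\delta \leq d$ and $\delta<1/2$, we have $0<\mu \leq (1-\theta)\frac{2\delta-d}{1-d} \leq (1-\theta)\lambda$. Hence $\theta \leq y_i \leq 1$. The $y_i$ have average $1-d$.

Choose a set $Y$ of $n-D$ vertices which contains, up to rounding, a $y_i$ fraction of each $V_i$ and a $1-d$ fraction of $V_0$. By Chernoff's bound for the hypergeometric distribution, we can do so in such a way that every vertex has at least $\theta dn/2$ neighbours of $G$ in $Y$.

Apply Claim~\ref{cl:sprinkle} to the random edges inside $Y$. The resulting forest has at most $D-\gamma n$ paths, while $\mu|Y|=(\sigma-d)n+O(1)$ lies between $D-\gamma n$ and $D$. Delete edges outside the $\gamma n$ cherries until there are exactly $\lfloor\mu|Y|\rfloor$ paths, and orient the paths. By the randomness shift, we may assume that this forest is placed uniformly at random in $Y$. Add the vertices of $V \setminus Y$ as trivial paths, and call the result $F$. By Lemma~\ref{lem:shift}, a.a.s.\ $F$ is $b$-absorbing with $b=\gamma(\theta d/2)^3n/2$. Also, a.a.s.\ the number of last vertices and the number of first vertices in each $V_i$ are both
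$$
(1-y_i+\mu y_i+o(1))n_1=(s_i+o(1))n_1 .
$$

For every ordered pair $(i,j)$ with $ij \in E(Q)$, we now greedily add to $F$ exactly $\lfloor(1-\sqrt\zeta)x_{ij}n_1\rfloor$ edges of $G_1$, each going from a last vertex in $V_i$ to a first vertex in $V_j$. We check that this is a.a.s.\ possible. Throughout, every $V_i$ retains at least $(\sqrt\zeta\,s_i-o(1))n_1 \geq 3\zeta n_1$ last vertices, and at least that many first vertices. So we can choose $\lceil\zeta n_1\rceil$ last vertices in $V_i$ and equally many first vertices of other paths in $V_j$. By regularity, $G$ has $\Omega(n^2)$ edges between these two sets. By Lemma~\ref{lem:colours} with $\xi=\zeta/t_0$, more than $(1-\xi)n$ colours appear on them in $G_1$. The current forest has at least $3\zeta n_1 \geq \xi n$ paths, so one of these colours is unused, and the forest can be extended.

The final forest is rainbow and $b$-absorbing, and it has at most $|V_0|+\sqrt\zeta\,n+o(n) \leq b/6$ paths. Lemma~\ref{lem:absorb}, applied with $G_2$, a.a.s.\ yields a rainbow Hamilton cycle.
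\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
Suppose that the statement fails for some $\eps \in (0,1)$. Then there are $d_i \to 0$ such that, for each $i$, the estimate fails for infinitely many $n$ and suitable $r$, and we may assume that it always fails in the same direction. Suppose that $np^*$ is too large, and take $p=(1+\eps/2)c^*/n$ with $D=\lceil d_in\rceil$. By Theorem~\ref{th:dense}(ii), we can choose $n_1<n_2<\cdots$ so that, for $n=n_i$, the graph $\mathscr G(K_{D,n-D},p,r)$ has a rainbow Hamilton cycle with probability at most $1/i$. Along this sequence $D=o(n)$, contradicting Theorem~\ref{th:sparse}(i). If $np^*$ is too small, take $p=(1-\eps/2)c^*/n$. Then Theorem~\ref{th:dense}(i) contradicts Theorem~\ref{th:sparse}(ii) in the same way.
\end{proof}

\end{document}
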